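# Seifert fibered surgery on pretzel knots and the residue theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove by hand Meier's classification of the small Seifert fibered surgeries on the hyperbolic pretzel knots $P(-2,2p+1,2q+1)$. The same argument treats the other three-strand pretzel knots in his paper. The inverse adjoint torsions of a small Seifert fibered space all have the same sign. For all but a few surgeries on these knots, the residue theorem would force them to add up to zero.

## 1. Introduction

A Seifert fibered space is *small* if it fibers over $S^2$ with at most three exceptional fibers. Let $K=P(a_1,a_2,a_3)$ be a hyperbolic pretzel knot, with $n_i=|a_i|\ge2$. Wu [Wu2] showed that $K$ has no atoroidal Seifert fibered surgery unless
$$\frac1{n_1-1}+\frac1{n_2-1}+\frac1{n_3-1}>1, \tag{$*$}$$
that is, unless the $n_i$ are $(2,n,n')$, $(3,3,n)$ or $(3,4,5)$. Meier [Me] settled these cases. His principal theorem is the following. The trivial surgery is always excluded.

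**Theorem 1.1.** *A hyperbolic pretzel knot $P(-2,2p+1,2q+1)$ has a small Seifert fibered surgery if and only if $p$ or $q$ equals $1$. The surgeries are exactly these:*

- $P(-2,3,2q+1)(4q+6)=S^2(1/2,-1/4,2/(2q-5))$;
- $P(-2,3,2q+1)(4q+7)=S^2(2/3,-2/5,1/(q-2))$;
- $P(-2,3,7)(17)$.

The last item is the finite surgery of Bleiler and Hodgson [BH], which must be added to the list in the 2012 version of [Me, Theorem 1.1]. Our argument also gives the three-strand cases of [Me, Theorems 1.2 and 1.3].

**Theorem 1.2.** *Suppose the $n_i$ are $(3,3,n)$ with $n\ge3$, or $(3,4,5)$. Up to mirror image, the small Seifert fibered surgeries on these knots are exactly $P(3,-3,n)(1)$ for $3\le n\le6$.*

The surgeries in Theorem 1.1 were known before [Me]; see [BH, EM]. Both lists are verified in [Wu3, Theorem 3.2]. What has to be proved is that there are no others.

Meier does this by passing to quotient links, bounding the parameters with the Lackenby–Meyerhoff theorem, and then comparing link polynomials and Khovanov homology by computer. The approaches of Wu [Wu3] and Ichihara–Masai [IM] compute hyperbolic structures instead. We use one argument for all the knots, and no computer. To a slope we attach a meromorphic differential on the curve of $SL_2(\mathbb C)$-representations of the knot group. If the surgery is Seifert fibered, the residues at finite points cannot cancel, so there is a pole at infinity. Three symmetric equations, (2.7) below, locate the possible poles.

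Several ideas come from earlier work. Gang, Kim and Yoon [GKY] conjectured that sums of inverse adjoint torsions vanish for hyperbolic manifolds. Yoon [Yo] proved cases of this with residues. Closest to us is Wakijo [Wa], who did so for surgeries on $4_1$ and $5_2$. Torsion is treated as a differential form in [Ma, Be]. Lemmas 2.2 and 2.3 are versions of computations of Porti [Po] and Freed [Fr]. Chen [Ch] described the character varieties of pretzel knots, and the slopes in Section 4 are among those of Hatcher and Oertel [HO]. As far as we know, the use of these sums to obstruct Seifert fibered surgeries is new.

**Organization.** Section 2 contains the background, the sign property and the equations. Sections 3 and 4 examine the two kinds of points at infinity. Section 5 completes the proofs.

### 1.1. Non-integral slopes

Non-integral slopes need no separate treatment, and no essential laminations appear. The differential attached to such a slope never has a pole at infinity.

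### 1.2. An open question

We do not reprove Meier's results on $P(3,3,2m,-1)$, $P(3,4,5,-1)$ or the non-pretzel Montesinos knots. Does the same obstruction detect every non-Seifert surgery on them?

## 2. Preliminaries

### 2.1. Dehn surgery on pretzel knots

From now on $K$ is hyperbolic and satisfies $(*)$. Its exterior is $M_K$, with meridian $\mu$ and longitude $\lambda$. At most one $a_i$ is even. The *pretzel slope* $s$ is $0$ if all $a_i$ are odd, and otherwise is twice the sum of the two odd $a_i$. We may permute the $a_i$. Negating all of them mirrors $K$ and negates slopes.

We quote four results.

**(a)** $M_K$ contains no closed essential surface. The triples excluded by hyperbolicity are $\pm(-2,3,3)$ and $\pm(-2,3,5)$ [Oe].

**(b)** $K(s)$ is toroidal [Wu1].

**(c)** If $\pi_1K(r)$ is cyclic, then up to mirror image $K=P(-2,3,7)$ and $r=18$ or $19$ [IJ].

**(d)** If a filling $M_K(\alpha)$ is irreducible and not Haken, then by (a) $\alpha$ is not a boundary slope, and the trace of $\alpha$ has a pole at every ideal point of every curve of $SL_2(\mathbb C)$-characters [CGLS, Theorem 2.0.3 and Proposition 1.3.9]. This applies to $\mu$, so the character variety has dimension one.

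We also need two arithmetic facts:
$$\sum_i\frac{\operatorname{sgn}a_i}{n_i-1}\ne0, \tag{2.1}$$
$$|1+a_1a_2+a_2a_3+a_3a_1|\ge8\quad\text{if all $a_i$ are odd.} \tag{2.2}$$
If (2.1) failed, one term of $(*)$ would be the sum of the other two and so exceed $1/2$. This forces the triple $\pm(-2,3,3)$. For (2.2), the triple is $\pm(3,3,a)$ or $(3,-3,a)$, giving $|10+6a|$ or $8$.

The slope $0$ is handled directly.

**Lemma 2.1.** *$K(0)$ does not fiber over $S^2$ with three exceptional fibers.*

*Proof.* Otherwise it is a surface bundle whose monodromy has finite order $N$, with quotient a sphere with three cone points. The three short orbits have pairwise coprime lengths $k_i$. Counting cells gives, for the Alexander polynomial,
$$\frac{\Delta(t)}{(1-t)^2}=\frac{1-t^N}{(1-t^{k_1})(1-t^{k_2})(1-t^{k_3})}. \tag{2.3}$$
Here $N=k_1k_2k_3$, since $|\Delta(1)|=1$. Thus $\Delta$ is monic and its roots lie on the unit circle.

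If all $a_i$ are odd, the leading coefficient is $\pm(1+\sum_{i<j} a_ia_j)/4$, contradicting (2.2). For $P(a,b,2j)$, the skein relation gives, up to a unit,
$$(1+t)^2\Delta(t)=(1+t^a)(1+t^b)-j(t-t^{-1})(t^{a+b}-1).$$
If $a,b>0$, then $j=\pm1$. For $j=1$ there is a root in $(0,1)$. For $j=-1$ there is one in $(-1,0)$, because $\Delta(-1)=ab-2a-2b>0$.

Up to mirroring, it remains to treat $a=n$ and $b=-n'$ with $3\le n\le n'$. The series (2.3) is then
$$\bigl[(1+t^n)(1+t^{n'})-j(t-t^{-1})(t^n-t^{n'})\bigr]/(1-t^2)^2.$$
It has no linear term, so every $k_i\ge2$. If $n\ge5$, the coefficient of $t^2$ is $2$, so two of the $k_i$ equal $2$, which is impossible. If $n=3$, the coefficient of $t^7$ is at least $3$. But any three of the partitions $7$, $5+2$, $4+3$, $3+2+2$ use at least four different parts. ∎

### 2.2. Adjoint torsion

Let $G=SL_2(\mathbb C)$, and fix a volume form on its Lie algebra $\mathfrak g$. Let $N$ be a compact oriented 3-manifold bounded by $k\ge0$ tori. Consider $\rho:\pi_1N\to PSL_2(\mathbb C)$ such that $H^0(N;\mathfrak g)=0$ and the $j$th boundary group fixes exactly a line $\mathbb CP_j\subset\mathfrak g$.

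Evaluating on the tori and pairing with the $P_j$ by the trace form gives a map $\psi:C^2(N;\mathfrak g)\to\mathbb C^k$. Let $\widehat C(N)$ be the cellular cochain complex, enlarged by $\mathbb C^k$ in degree three and by the differential $\psi$. Call $\rho$ *regular* if $\widehat C(N)$ has cohomology only in degree one.

For regular $\rho$, the torsion of $\widehat C(N)$ is a volume form $\Omega_N$ on the $k$-dimensional space $H^1(N;\mathfrak g)$. We put the determinants of $d^0$ and $d^2$ in the numerator and that of $d^1$ in the denominator. For closed $N$, $\Omega_N$ is a nonzero number.

Write $\doteq$ for equality up to a nonzero constant *independent of $\rho$*. Torsion is multiplicative in exact sequences and independent of the cell structure [Mi]. The signs in these statements depend only on the cells and on dimensions, so both hold with $\doteq$.

For a free group on $g_1,g_2$ with nonabelian image in $G$, the torsion of $\mathfrak g\to\mathfrak g^2$ is
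$$\doteq\ d\operatorname{tr}g_1\wedge d\operatorname{tr}g_2\wedge d\operatorname{tr}g_1g_2. \tag{2.4}$$
Indeed, the ratio of the two forms is regular and nonzero on $G^2$ away from the commuting pairs. These have codimension two, and every unit on $G^2$ is constant.

**Lemma 2.2.** *Let $\alpha,\beta$ be a basis of a boundary torus with invariant vector $P$. Suppose $\rho(\alpha)=1$ and $\rho(\beta)=\pm(a+cP)$. Define a linear form $\varphi$ on $H^1(N;\mathfrak g)$ by writing the value of a cocycle on $\alpha$ as $\varphi P$. Then $\rho$ is regular for $N(\alpha)$ if and only if it is regular for $N$ and $\varphi\neq0$. In that case*
$$\Omega_{N(\alpha)}\doteq c^2\,\Omega_N/\varphi .$$

*Proof.* Filling adds a 2-cell and a 3-cell. Forget the first, and pair the value on the second with $P$. This maps $\widehat C(N(\alpha))$ onto $\widehat C(N)$, with kernel
$$1-\operatorname{Ad}\rho(\beta):\mathfrak g\to P^\perp$$
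in degrees two and three. The cohomology of the kernel is $\mathbb CP$, and the connecting map is $\varphi$. This gives the first claim.

For the volume forms determined by $P$, the induced map $\mathfrak g/\mathbb CP\to P^\perp$ has determinant $\doteq c^2$. This is immediate for diagonal $P$ and follows in general by continuity. Multiplicativity gives the formula. ∎

### 2.3. Seifert fibered spaces

A small Seifert fibered space with three exceptional fibers and finite first homology is irreducible and not Haken [Ja, Chapter VI]. One with fewer exceptional fibers has cyclic fundamental group.

**Lemma 2.3.** *Let $Y$ fiber over $S^2$ with three exceptional fibers. There are representations $\pi_1Y\to PSL_2(\mathbb C)$ with $H^0(Y;\mathfrak g)=0$. All of them are regular, and their torsions $\Omega_Y$ lie on one open ray from the origin in $\mathbb C$.*

*Proof.* Obtain $Y$ from $\Sigma\times S^1$, where $\Sigma$ is a pair of pants, by filling the slopes $g_j^{p_j}h^{q_j}$. Here $h$ is the fiber and $p_j\ge2$. For existence, send $h$ to $1$ and the $g_j$ to noncommuting matrices with traces $2\cos(\pi/p_j)$.

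Now let $\rho$ be any representation with $H^0=0$. If $\rho(h)\ne1$, it fixes exactly one line of $\mathfrak g$ pointwise. Each $g_j$ lies with $h$ in a cyclic group, so it also fixes this line pointwise, a contradiction. Thus $\rho(h)=1$. Each $\rho(g_j)$ is then nontrivial and of finite order. Lift $\rho|_{\pi_1\Sigma}$ to $G$, write $\operatorname{tr}g_j=2\cos\theta_j$, and let $P_j$ be the traceless part of $g_j$.

The complex $\widehat C(\Sigma\times S^1)$ is the sum of $C^*(\Sigma)$ and a shifted copy of $C^*(\Sigma)\to\mathbb C^3$. The last map is $(d\operatorname{tr}g_j)_j$. By (2.4), $\rho$ is regular and $\Omega_{\Sigma\times S^1}\doteq\bigwedge_jd\operatorname{tr}g_j$.

Apply Lemma 2.2 three times. Summing a cocycle over the powers of $g_j$ gives
$$\varphi_j=-\frac{p_j\,d\operatorname{tr}g_j}{2\sin^2\theta_j}.$$
Each $c_j$ has the form $\pm\sin k\theta_j/\sin\theta_j$, and is real and nonzero. Hence
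$$\Omega_Y\doteq\prod_j\frac{c_j^2\sin^2\theta_j}{p_j}>0. \qquad ∎$$

### 2.4. The curve of representations

A three-bridge position presents $\pi=\pi_1M_K$ with three meridians $x_1=\mu,x_2,x_3$ and two relators. We often omit $\rho$ from the notation.

Let $X$ be the scheme of conjugacy classes of pairs $(\rho,\ell)$, where $\rho:\pi\to G$ and $\ell\subset\mathbb C^2$ is a line preserved by $\mu$ but not by $\pi$. The representations that occur are exactly the nonabelian ones. Let $m$ be the eigenvalue of $\mu$ on $\ell$, and put $t=m+m^{-1}$.

If $w$ spans $\ell$, the ratio $[\det(w,x_2w):\det(w,x_3w)]$ maps $X$ to $\mathbb P^1$. In a basis $(w,x_jw)$, all matrix entries are integral over the traces and this ratio. So $X$ is finite over the product of $\mathbb P^1$ with the character variety. An irreducible character has at most two preimages. Only finitely many reducible characters occur, since they satisfy $\Delta(m^2)=0$. By (d), $\dim X\le1$, and $m\to0$ or $\infty$ at every end of $X$.

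Let $P$ be the traceless part of $\mu$. Near a nonabelian $\rho$, take a slice to the conjugation action on $G^3$. It is six-dimensional and carries the quotient Haar form $\mathrm{vol}$. The relators give six equations $f_i=0$, which define a subscheme $Z$.

The boundary torus expresses $[\lambda,\mu]$ as a product of conjugates of relators. The identity $\operatorname{tr}([\lambda,\mu]\mu)=\operatorname{tr}\mu$ therefore gives a relation $\sum\psi_if_i=0$, whose coefficients along $Z$ are those of $\psi$. By duality $H^2(M_K)\to H^2(\partial M_K)$ is onto, so $\psi\ne0$. Say $\psi_6\neq0$. Then $Z$ is a curve cut out by five equations, and the Poincaré residue
$$\Omega=\psi_6\,\frac{\mathrm{vol}}{df_1\cdots df_5}$$
is a section of its dualizing sheaf, independent of the choices. The regular points are the smooth points of $Z$, and there $\Omega\doteq\Omega_{M_K}$ by definition.

Locally $X$ is the double cover $m^2-tm+1=0$ of $Z$. So $X$ is a local complete intersection curve, and
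$$\omega=\Omega/(m-m^{-1})$$
is a holomorphic section of its dualizing sheaf. We need not know whether $X$ is smooth or reduced, because the residue theorem holds for meromorphic sections of the dualizing sheaf on any compact local complete intersection curve [Ha].

Exchanging the two eigenlines of $\mu$ exchanges the ends with $m\to0$ and those with $m\to\infty$. We therefore study only the former.

### 2.5. Equations for pretzel knots

Take the $x_i$ to be the meridians of the three top arcs, chosen so that the pair $(x_i,x_{i+1}^{-1})$ enters column $i$. A half twist sends $(g,g')$ to $(gg'g^{-1},g)$, and so preserves $A_i=x_ix_{i+1}^{-1}$. Write the pair leaving the column as $(x_iT_i^{-1},T_ix_{i+1}^{-1})$. The bottom arcs give
$$\pi=\langle x_1,x_2,x_3\mid T_1=T_2=T_3\rangle .$$
Call the common value $T$, and put
$$u_i=\operatorname{tr}A_i-2,\qquad \delta=\operatorname{tr}T-2 .$$

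Going down column $i$, the two meridians are conjugated by $A_i^k,A_i^k$ if $a_i=2k$, and by $A_i^k,A_i^{k+1}$ if $a_i=2k+1$. The product of these conjugators along $K$ is a longitude, and abelianizing shows that it is $\mu^s\lambda$. Let $l$ be its eigenvalue on $\ell$.

With $u=-(z+z^{-1}+2)$, define
$$E_a(u)=\frac{z^a+z^{-a}-2}{z+z^{-1}-2},\qquad \zeta_a(u)=\frac{(1-z)(1+z^a)}{(1+z)(1-z^a)}.$$
Both $E_a$ and $E_a\zeta_a$ are polynomials in $u$, and
$$u(\zeta_a^2-1)=4-4/E_a. \tag{2.5}$$
For $|a|\ge2$, the following facts can be read off.

- As $u\to\infty$, $E_a\sim(-u)^{|a|-1}$ and $\zeta_a=\operatorname{sgn}(a)\,(1+2/u+O(u^{-2}))$.
- At $u=0$, $(E_a,\zeta_a)=(1,a)$ if $a$ is odd. If $a$ is even, $E_a$ vanishes there and $\zeta_a$ has a pole.
- All poles of $\zeta_a$ are simple. The finite solutions of $\zeta_a=-1$ are given by $z^{a+1}=1$, $z\ne\pm1$. They are simple, with $u\ne0$ and $E_a=1$.

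We abbreviate
$$\zeta_i=\zeta_{a_i}(u_i),\quad E_i=E_{a_i}(u_i),\quad \varepsilon_i=1/E_i,\quad Q=\zeta_1\zeta_2+\zeta_2\zeta_3+\zeta_3\zeta_1 .$$
Below, $\{i,j,k\}=\{1,2,3\}$.

**Lemma 2.4.** *On $X$ we have*
$$\delta=E_i\,(t^2-4-u_i). \tag{2.6}$$
*If $\delta\ne0$, then $Q=-1-4/\delta$. If moreover some $u_i\ne0$, there is a number $\kappa$ such that*
$$H_i:=\zeta_j+\zeta_k-\kappa u_i=0\qquad(i=1,2,3). \tag{2.7}$$

*Proof.* Consider one column, and any two matrices $x_i,x_{i+1}$ of trace $t$. Generically we may take
$$A_i=\begin{pmatrix}-z&0\\0&-1/z\end{pmatrix},\quad x_i=\begin{pmatrix}-zd&b\\c&d\end{pmatrix},\quad x_{i+1}=\begin{pmatrix}d&-b/z\\-zc&-zd\end{pmatrix},$$
with $bc=(t^2-4-u_i)/(u_i+4)$. A half twist replaces $x_i$ by $A_ix_i^{-1}$, which multiplies $b$ by $z$ and $c$ by $z^{-1}$. Hence $\delta=bc(2-z^{a_i}-z^{-a_i})$, which is (2.6). Multiplying out also gives, for the Lie bracket,
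$$[T,\;x_i+x_{i+1}]=\delta\zeta_i\,(x_i-x_{i+1}). \tag{2.8}$$
Both are polynomial identities, so they hold for every such pair.

Put $D_i=x_i-x_{i+1}$ and $J=\delta^{-1}\operatorname{ad}T$. Subtracting two instances of (2.8) gives
$$JD_3=\zeta_2D_2-\zeta_1D_1,$$
and cyclically. Therefore $J^2D_i=-QD_i$. The $D_i$ are not all zero, and they are trace-orthogonal to $1$ and $T$. On such matrices $(\operatorname{ad}T)^2=\delta(\delta+4)$. This gives the value of $Q$.

Finally, $\operatorname{tr}(D_iJD_i)=0$ and $\operatorname{tr}(D_jD_k)=u_i-u_j-u_k$. So $(\zeta_i)_i$ is proportional to $(u_j+u_k-u_i)_i$, which is (2.7). ∎

**Lemma 2.5.** *Suppose that $t(t^2-4)\,\delta\,Q\,\kappa\,u_1u_2u_3\ne0$ at a point of $X$, and that the $dH_i$ are independent there. Then the point is smooth, and*
$$t\,\Omega\doteq\delta\kappa\,\varepsilon_1\varepsilon_2\varepsilon_3\,\eta,\qquad \eta=\frac{d\kappa\,du_1du_2du_3}{dH_1\,dH_2\,dH_3}, \tag{2.9}$$
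$$l=\pm\prod_i\frac{1+\tau\zeta_i}{1-\tau\zeta_i},\qquad \tau=\frac{m-m^{-1}}{t}. \tag{2.10}$$

*Proof.* Take $T=\operatorname{diag}(\Lambda,\Lambda^{-1})$ and $\xi=(\Lambda+1)/(\Lambda-1)$. Then $\xi^2=1+4/\delta$ and $\Lambda-\Lambda^{-1}=\xi\delta$. Each $x_i$ has diagonal entries $\frac t2(1\pm\xi^{-1})$. By (2.8), the upper right entries $b_i$ satisfy
$$\frac{b_i}{b_{i+1}}=\frac{\zeta_i+\xi}{\zeta_i-\xi}.$$
The $b_i$ are nonzero, because $u_i\neq0$ and $\zeta_i^2-\xi^2=\kappa^2u_ju_k\ne0$.

*The torsion.* Remove from $M_K$ the axis around which the three columns are arranged, and call the result $N$. Three twice-punctured disks $\Sigma_i$ cut $N$ into genus two handlebodies $V_i$. By Mayer–Vietoris, we may compute the torsion of $\widehat C(N)$ from
$$\textstyle\bigoplus H^1(V_i)\to\bigoplus H^1(\Sigma_i)\to\mathbb C^2 .$$
By (2.4), the volume forms are given by two meridian traces and $u_i$ on $V_i$, and by two meridian traces and $\delta$ on $\Sigma_i$. The last map is the signed sum of the coordinates belonging to each torus. The meridian coordinates cancel around $K$, leaving $dt$. Thus
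$$\Omega_N\doteq\frac{dt\,d\delta\,du_1du_2du_3}{dF_1\,dF_2\,dF_3},\qquad F_i=E_i(t^2-4-u_i)-\delta,$$
and $\rho$ is regular for $N$ when the $dF_i$ are independent.

On deformations of $N$, the meridian of the axis has squared eigenvalue $\Theta=\prod(\zeta_i+\xi)/(\zeta_i-\xi)$. Lemma 2.2, with $\beta=T$, gives $\Omega\doteq\xi\delta\,\Omega_N/d\Theta$. Put $\Pi=\prod_{i<j}(\zeta_i+\zeta_j)$. Along $\Theta=1$ we have
$$d\Theta=-2\xi\,d(Q+\xi^2)/\Pi .$$

Replace the variables $(t,\delta)$ by $\xi^2$ and $C=4-4(t^2-4)/\delta$. Then $t\,dt\,d\delta\doteq\delta^3\,dC\,d(\xi^2)$, and (2.5) gives
$$F_i=\tfrac14\delta E_i\bigl(u_i(\zeta_i^2-\xi^2)-C\bigr).$$
Eliminating $\xi^2=-Q$, we obtain
$$t\,\Omega\doteq\delta\,\Pi\,\varepsilon_1\varepsilon_2\varepsilon_3\;\frac{dC\,du_1du_2du_3}{\bigwedge_i d\bigl(u_i\Pi/(\zeta_j+\zeta_k)-C\bigr)}.$$
The substitution $C=\Pi/\kappa$ turns the $i$th equation into $-\Pi H_i/(\kappa(\zeta_j+\zeta_k))$, and (2.9) follows. All these changes are invertible, so independence of the $dH_i$ gives regularity for $N$ and for $M_K$.

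*The longitude.* Let $w_i^\pm$ be eigenvectors of $x_i$ for $m^{\pm1}$. The two conjugators in column $i$ preserve $\det(w_i^+,w_{i+1}^-)$, because $\det(w_i^+,A_iw_{i+1}^-)=\det(w_i^+,w_{i+1}^-)$. Along any strand, the two eigenlines are dual under $\det$. Multiplying along $K$, we see that $\pm l$ equals
$$\prod_i\frac{\det(w_i^+,w_{i+1}^-)}{\det(w_i^+,w_i^-)}$$
divided by the same expression for the bottom meridians $x_iT^{-1}$.

Take $w_i^\pm=\bigl(b_i,\tfrac t2(\pm\tau-\xi^{-1})\bigr)$. The $i$th factor is $(1-b_{i+1}/b_i)(\tau\zeta_i+1)/(2\tau\xi)$. Passing to $x_iT^{-1}$ exchanges the diagonal entries and rescales all the $b_i$ equally. This replaces $\tau\zeta_i+1$ by $\tau\zeta_i-1$. ∎

## 3. The case of bounded $u_i$

Call an end of $X$ *bounded* if $u=(u_1,u_2,u_3)$ is bounded on it.

**Lemma 3.1.** *The bounded ends with $m\to0$ can be closed up by adding finitely many points, so that the curve remains a local complete intersection, $\omega$ and $m$ extend holomorphically, and $l$ extends to a unit.*

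*Proof.* We multiply the meridians by $m$ and then allow $m=0$.

First, the limit of $u$ at such an end is nonzero. Otherwise (2.6) shows that the $E_{a_i}(0)$ are equal. Then all $a_i$ are odd and $\delta\to\infty$. So $Q\to-1$, contradicting (2.2).

*The model.* Write $x_i=B_ix_1$, with $B_1=1$, and put $\tilde x=mx_1=\operatorname{diag}(1,m^2)$. The word $x_1T_i^{-1}$ is $x_1^{\pm1}$ multiplied on both sides by words in $B_2,B_3$. Hence $g_i=m\,x_1T_i^{-1}$ is polynomial in $m,B_2,B_3$, with determinant $m^2$. Let
$$W=\{g_1=g_2=g_3\}\subset\{|m|<1\}\times G^2 .$$
The traces of $B_ig_i$ and $B_ig_{i-1}$ are those of $B_j\tilde x$ for the two top arcs $j$ adjacent, along $K$, to bottom arc $i$. So $\operatorname{tr}B_j\tilde x=1+m^2$ on $W$. Also, summing around $K$ gives the identity
$$\textstyle\sum_i\pm\operatorname{tr}\bigl(B_i(g_i-g_{i-1})\bigr)=0. \tag{3.1}$$
The boundary torus crosses the relator of each bottom arc once, so the linear part of (3.1) is $\pm m\psi$.

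On $W$, the diagonal entries of $B_2$ and $B_3$ are determined by $(m,u)$. If $b_i,c_i$ are the off-diagonal entries, so are $b_2c_2$, $b_3c_3$ and $b_2c_3+b_3c_2$. The quotient of $W$ by diagonal conjugation is therefore finite over $(m,u)$-space, and each bounded end converges in it. At $m=0$ the upper left entries of the $B_i$ are $1$, so $u\ne0$ forces some $b_ic_j\ne0$. Near such points the diagonal torus of $PSL_2(\mathbb C)$ acts freely with closed orbits.

*There are finitely many such points.* The identities (2.6) and (2.8), multiplied by $m^2$ and $m^3$, persist at $m=0$ by continuity in each column. They give $E_1=E_2=E_3$. When this value is nonzero they also give $Q=-1$, exactly as in Lemma 2.4. Equivalently,
$$\prod_i(\zeta_i-1)/(\zeta_i+1)=1 .$$
A curve of solutions would have an end on which $E_1=E_2=E_3\to\infty$. There the $i$th factor is asymptotic to $u_i^{-\operatorname{sgn}a_i}$, and comparing orders contradicts (2.1).

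*Five equations suffice.* At these points $g=g_i$ has rank one and trace one, so $\det$ is a submersion at $g$. Thus $W$ is given by six local equations. If the linear part of (3.1) vanished, then for $i=2,3$ one of $B_i\pm1$ would be a multiple of the adjugate of $g$. Since $\det(B_i\pm1)=\pm\operatorname{tr}(B_i\pm1)$, that multiple would be zero. Then $B_2=B_3=1$, contradicting $u\ne0$. So one equation is redundant. The quotient is a local complete intersection curve, on which $m$ is not a zero divisor.

*The form extends.* Compare $\Omega$ with the Poincaré residue of these equations. Diagonalizing $x_1$ contributes the Weyl factor $(m-m^{-1})^2dm/m$. The residue volume form on $\{\det=m^2\}$ is $m^2$ times the transported Haar form, so each of the two relations contributes $m^2$. Replacing $\psi$ by (3.1) contributes $m^{-1}$. Dividing by $m-m^{-1}$, the total factor in $\omega$ is
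$$(m-m^{-1})\,m^3\,\frac{dm}{m}=(m^2-1)\,m\,dm,$$
which is holomorphic.

Finally, $\mu^s\lambda$ is a word in $B_2,B_3$, and $l$ and $l^{-1}$ are its diagonal entries. ∎

## 4. The case of unbounded $u_i$

Fix an unbounded end with $m\to0$. Let $v$ denote order of vanishing in a local parameter $\sigma$, and put $\nu=v(m)>0$. For differentials set $v(f\,d\sigma/\sigma)=v(f)$, so that a pole means $v\le0$. We write $f\asymp g$ when $v(f)=v(g)$. The *slope of the end* is $b=s-v(l)/\nu$.

**Lemma 4.1.** *The curve $X$ is smooth far out on the end. Moreover $v(\omega)>2\nu$, except possibly in the following cases, up to permutation and mirroring.*

| | $K$ | $b-s$ | $v(\omega)/2\nu$ |
|---|---|---|---|
| 1 | $P(-3,n_1,n_2)$ | $4-\frac{2(n_1-1)(n_2-1)}{n_1+n_2-2}>0$ | $1$ |
| 2 | $P(-2,3,7)$ | $-4$ | $1$ |
| 3 | $P(-2,3,n)$, $n\ge7$ | $-2+\frac2{n-3}$ | $1-\frac2{n-3}$ |

*Proof.* We first show that $\delta\not\equiv0$. If $\delta=0$ and $T\ne1$, then $\operatorname{tr}x_i=\operatorname{tr}x_iT^{-1}$ makes every $x_i$ preserve the fixed line of $T$. But $\rho$ is irreducible for large $t$. If $T=1$, the matrices in Lemma 2.4 show that $x_{i+1}=x_i^{-1}$ whenever $u_i$ is large. Then $u_j+u_k=t^2-4$, so a second $u_j$ is large and $\rho$ is abelian. This is also impossible.

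So (2.7) holds, and (2.6) reads
$$t^2-4=u_i+\delta\varepsilon_i\qquad(i=1,2,3). \tag{4.1}$$
Since $v(\omega)=v(t\Omega)+2\nu$, we must find the ends with $v(t\Omega)\le0$. In each case below, the estimates also verify the hypotheses of Lemma 2.5.

**Case (1): only $u_1$ is unbounded.** Assume $a_1>0$. By (2.7), $\kappa\sim-2/u_1$ and $\zeta_2,\zeta_3\to-1$. So $\varepsilon_2,\varepsilon_3\to1$, and $\delta\sim u_1$ by (4.1). The Jacobian $\partial H/\partial(\kappa,u_2,u_3)$ is asymptotic to $u_1\zeta_2'\zeta_3'\asymp u_1$. Hence $t\Omega\asymp\varepsilon_1\,du_1/u_1$, and $v(t\Omega)>0$.

**Case (2): only $u_1$ and $u_2$ are unbounded.** Here $\varepsilon_3$ is bounded away from zero. By (4.1), $\delta\varepsilon_3\sim u_1\sim u_2$, and $u_1-u_2=\delta(\varepsilon_2-\varepsilon_1)$ is bounded. The equations
$$\zeta_1+\zeta_2=\kappa u_3,\qquad \zeta_2-\zeta_1=\kappa(u_1-u_2)$$
keep $\kappa$ away from zero. Thus $\zeta_3\sim\kappa u_1\to\infty$.

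If $u_3\to0$, then $\zeta_1+\zeta_2\sim\zeta_3u_3/u_1\asymp1/u_1$. But $\zeta_1+\zeta_2$ either tends to $\pm2$ or is $O(u_1^{-2})$. So $u_3$ has a nonzero limit, $a_1$ and $a_2$ have the same sign, and $\kappa\asymp1$. The same Jacobian is now asymptotic to $-\kappa u_3\zeta_3'\asymp u_1^2$. Hence $t\Omega\asymp\varepsilon_1\varepsilon_2\,du_1/u_1$, and $v(t\Omega)>0$.

**Case (3): all $u_i$ are unbounded, and the $a_i$ have one sign.** Then $u_i\asymp1/\kappa$, $\delta\to-1$ and $\partial H/\partial u\asymp\kappa^3$. Hence $t\Omega\asymp\varepsilon_1\varepsilon_2\varepsilon_3\,d\kappa/\kappa^2$, and $v(t\Omega)>0$.

**Case (4): all $u_i$ are unbounded, and $a_1,a_2>0>a_3$.** Put $y_i=1/u_i$. The equation $H_3=0$ gives $\kappa\sim2y_3$. Then $H_1=0$ reads
$$y_1(\zeta_2+\zeta_3)=y_3(\zeta_1+\zeta_2).$$
By the implicit function theorem, $y_3$ is $y_1y_2$ times a unit with value $1$ at the origin.

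Rewrite (2.5) as $4\varepsilon_i=4+(1+Q)u_i-u_i(\zeta_i+\zeta_j)(\zeta_i+\zeta_k)$. Taking differences on the surface $H_1=H_3=0$ gives $\kappa u_1u_3H_2=4\Psi$, where
$$\Psi=\varepsilon_2-\varepsilon_1+(\varepsilon_3-\varepsilon_1)\frac{u_1-u_2}{u_3-u_1}.$$
Thus $\Psi$ is a sum of the four monomials
$$y_1^{n_1-1},\quad y_2^{n_2-1},\quad y_1(y_1y_2)^{n_3-1},\quad y_2(y_1y_2)^{n_3-1},$$
each multiplied by a unit with value $\pm1$ at the origin.

Put $d_i=v(y_i)$ and $e_i=v(\varepsilon_i)=(n_i-1)d_i$. Then $d_3=d_1+d_2$, and we may assume $d_1\le d_2$. The monomials have orders $e_1$, $e_2$, $e_3+d_1$, $e_3+d_2$, and the least order occurs at least twice. It does not occur four times, since then $n_1=n_2=2n_3$ would both be even.

The leading part of $\Psi$ therefore reduces to $x^p\pm1$ or $x^p\pm x^q\pm1$ with $0<q<p$. Neither has a repeated root: in the second case such a root would satisfy $x^{p-q}=\mp q/p$, which is not an algebraic integer. So $y_2\,\partial\Psi/\partial y_2$ has that least order. The three eliminations give
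$$\eta\asymp\frac{1}{y_3^2}\cdot\frac{dy_1/y_1}{y_2\,\partial\Psi/\partial y_2}.$$

By (4.1), $u_3/\delta\sim\varepsilon_1-\varepsilon_3\sim\varepsilon_2-\varepsilon_3$. By (2.1) the $e_i$ are not all equal, so this quantity has order $\min e_i$. Now (2.9) gives
$$v(t\Omega)=e_1+e_2+e_3-\min(e_1,e_2,e_3)-\min(e_1,e_2,e_3+d_1)-2d_3 .$$
Suppose this is at most zero. There are two possibilities.

*Suppose $e_1=e_2<e_3+d_1$.* Then $v(t\Omega)=\max(e_1,e_3)-2d_3$, so $n_3\le3$. If $n_3=2$, the inequality forces $n_2=3$ and then $n_1=3$, which is excluded. So $n_3=3$, $e_1<e_3$ and $v(t\Omega)=0$. This is row 1.

*Suppose $e_3+d_1\le e_1,e_2$.* Then $v(t\Omega)\ge e_3+d_1-2d_3$, so $n_3=2$. In that case
$$v(t\Omega)=(n_1-5)d_1+(n_2-4)d_2,\qquad d_2\le(n_1-3)d_1,\qquad 2d_1\le(n_2-2)d_2 .$$
Hence $n_1\ge5$ and $n_2=3$, and hyperbolicity gives $n=n_1\ge7$. Since the least order occurs twice, one of the two inequalities is an equality. If $d_2=2d_1$, then $n=7$ and $v(t\Omega)=0$, which is row 2. If $d_2=(n-3)d_1$, then $v(t\Omega)=-2d_1$, which is row 3.

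It remains to compute $\nu$ and $b$. By (4.1) with $i=1$, the three rows have
$$2\nu=d_3,\qquad 2\nu=d_1,\qquad 2\nu=(n-3)d_1 .$$
In each, $\delta/t^2\to\infty$. Equations (2.5) and (4.1) give
$$1-\tau^2\zeta_i^2=\frac{4\varepsilon_i(t^2-4-\delta)}{t^2u_i}.$$
Since $\tau\to-1$, (2.10) becomes
$$l\asymp\frac{(1-\tau^2\zeta_1^2)(1-\tau^2\zeta_2^2)}{1-\tau^2\zeta_3^2}\asymp\frac{\varepsilon_1\varepsilon_2\,\delta}{\varepsilon_3\,t^2}.$$
So $v(l)$ is $e_2-e_3$, $2d_1$ and $(n-4)d_1$ respectively. This completes the table. ∎

## 5. Completing the proofs of Theorems 1.1 and 1.2

**Proposition 5.1.** *If $K(r)$ is a small Seifert fibered space, then $r$ is an integer. Up to mirroring, either $K$ is in row 1 or 2 of the table and $r$ lies strictly between $s$ and $b$, or $K$ is in row 3 and $r\in\{s-2,s-1\}$.*

*Proof.* The cyclic surgeries in (c) satisfy the conclusion, so assume that $Y=K(r)$ has three exceptional fibers. By Lemma 2.1, $r\ne0$. So $Y$ is irreducible and not Haken, and $r\ne s$ by (b).

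*The differential.* Let $\alpha$ be the class of slope $r$. Write $\alpha=\beta+\beta'$, where $\beta,\beta'$ is the following basis. If $r\notin\mathbb Z$, take the two Farey parents of $r$. If $r\in\mathbb Z$, take $\beta=\pm\mu$, with the sign for which the slope $r'=r\mp1$ of $\beta'$ is nearer to $s$. Let $I$ be the open interval or half-line that contains $r$ and is bounded by these two slopes. Then $s\notin I$.

A peripheral element $\gamma$ commutes with $\mu$, so its traceless part is $c_\gamma P$ for a regular function $c_\gamma$. Let $S$, $S'$ and $R=SS'$ be the eigenvalues of $\beta$, $\beta'$ and $\alpha$ on $\ell$. Define
$$\Phi=\frac{c_\beta\,c_{\beta'}}{c_\alpha}\,\Omega=F\omega,\qquad F=\frac{(S-S^{-1})(S'-S'^{-1})}{R-R^{-1}}.$$
It is unchanged when the two eigenlines of $\mu$ are exchanged.

*Finite poles.* The function $c_\alpha$ vanishes exactly when $\rho(\alpha)=\pm1$, that is, when $\rho$ induces a $PSL_2(\mathbb C)$-representation of $\pi_1Y$. Such points exist by Lemma 2.3, since every $PSL_2(\mathbb C)$-representation of a knot group lifts to $G$.

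At such a point $c_{\beta'}=\mp c_\beta$ and $\varphi=\pm dc_\alpha$. By Lemmas 2.2 and 2.3, the curve $Z$ is smooth there, $c_\alpha$ has a simple zero on it, and the residue of $\Phi$ on $Z$ is
$$-c_\beta^2\,\Omega/\varphi\doteq\Omega_Y .$$
The residue on $X$ is this number times the local degree, $1$ or $2$, of $X\to Z$. By Lemma 2.3, these residues have a nonzero sum.

*Poles at infinity.* Compactify $X$ using Lemmas 3.1 and 4.1. By the residue theorem, $\Phi$ has a pole at an added point. By symmetry we may assume that $m=0$ there.

At the points added in Lemma 3.1, $S$ and $S'$ are units times $m^k$ and $m^{k'}$. We have $kk'\ge0$ because $s\notin I$, and $k+k'\ne0$ because $r\neq s$. Inverting $S$ and $S'$ if necessary, we see that
$$F=\pm\frac{(1-S^2)(1-S'^2)}{1-R^2}$$
is holomorphic. So the pole lies on an unbounded end.

On that end $v(R)\ne0$ by (d), so $b\neq r$. By Lemma 4.1, $v(\omega)\ge\nu$, so $F$ has a pole. Thus $v(S)$ and $v(S')$ have opposite signs, which means that $b\in I$, and
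$$v(\omega)\le-v(F)=2\min\bigl(|v(S)|,|v(S')|\bigr). \tag{5.1}$$

Suppose $r\notin\mathbb Z$, and let $q,q'\ge1$ be the denominators of $\beta,\beta'$. Then $q'|v(S)|+q|v(S')|=\nu$. As $|v(S)|\ne|v(S')|$, the right side of (5.1) is less than $\nu$, a contradiction.

So $r\in\mathbb Z$, and (5.1) reads
$$v(\omega)/2\nu\le\min(1,|b-r'|).$$
The end is therefore in the table. In rows 1 and 2 we get $|b-r'|\ge1$. Since $b\in I$ and $b\ne r$, this puts $r$ strictly between $s$ and $b$. In row 3, $b\in I$ gives $r<s$. Then $r+1-b\ge1-\frac2{n-3}$ gives $r\ge s-2$. ∎

*Proof of Theorem 1.1.* A triple $(-2,2p+1,2q+1)$ occurs in the table, up to sign, only if it contains $3$. So we may take $p=1$, and then $s=4q+8$.

If $2q+1\ge7$, rows 2 and 3 leave $r=s-2$ and $r=s-1$, together with $r=17$ when $q=3$. If $2q+1=-n\le-3$, the mirror image $P(-3,2,n)$ is in row 1. This gives $0<s-r<2+2/n$, so again $r=s-2$ or $s-1$. These are the known surgeries in the statement. ∎

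*Proof of Theorem 1.2.* Only row 1 can occur. For $P(-3,3,n)$ we have $s=0$ and $0<r<8/(n+1)$, so $r=1$ and $n\le6$. For $P(-3,4,5)$ we would need an integer $r$ with $0<r-s<4/7$. ∎
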